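\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emdim}{emdim}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Degree of the projections of a normal singularity]
{On the least degree of a projection of a normal singularity into a non-singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

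\begin{abstract}
We study the least degree of a generically finite, not necessarily finite, morphism from an isolated normal singularity to a non-singular variety. Sandwiched singularities are those for which it is one. If a Cohen--Macaulay singularity of dimension $n$ has such a morphism of degree $d$, we prove that $(\overline J)^{n+d-1}\subset J$ for every parameter ideal $J$. For a normal surface singularity of multiplicity $m$ in $\CC^3$ we obtain a local form of Max Noether's gonality theorem: the least degree is $m-1$ if the tangent cone has a reduced component, and $m$ otherwise. For rational surface singularities every value between one and the multiplicity occurs, and we give an explicit numerical criterion for the value one.
\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity is \emph{sandwiched} if it admits a birational morphism to a non-singular surface \cite{Spi}. Most singularities admit none, but all of them admit generically finite ones. We write $\irr_Q(X)$ for the least degree of a generically finite morphism from $(X,Q)$ to a non-singular variety. It is a local counterpart of the gonality of a curve and of the degree of irrationality of a projective variety. The least degree of a \emph{finite} projection is the multiplicity, so $\irr_Q(X)\le\mult_Q(X)$. Contracting curves can lower the degree drastically, since there are sandwiched singularities of every multiplicity.

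The case of degree one has been much studied. Its exceptional curves and complete ideals are described in \cite{FS,AF}, and sandwiched singularities are characterised through their links in \cite{FFR,BP}. Non-finite germs of higher degree appear in local dynamics \cite{GR}. Our aim is to find out what a projection of arbitrary degree imposes on a singularity. The main tool is the trace of differential forms, as in the work on Noether's theorem for smooth projective hypersurfaces \cite{BCD,BDELU}. Two difficulties are particular to the local problem. Only some sheets of a non-finite projection come close to $Q$, and the tangent cone may be non-reduced. We handle the first by Grauert--Riemenschneider vanishing, and the second by working on blow-ups that are not normalised.

Section 2 contains the definitions and a lemma on regular differential forms. There we also see that $\irr_Q(X)$ is the least multiplicity of a singularity to which $(X,Q)$ maps birationally. In section 3 we show that if an isolated Cohen--Macaulay singularity of dimension $n$ has a projection of degree $d$, then
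\begin{equation}\label{eq:BS}
(\overline J)^{\,n+d-1}\subset J
\end{equation}
for every parameter ideal $J$, the bar denoting integral closure (Theorem \ref{BS}). For $d=1$ this is part of the Brian\c con--Skoda theorem of Lipman and Teissier \cite{LT}. It follows that, if $e=\emdim_Q(X)$,
\begin{equation}\label{eq:mult}
\mult_Q(X)\le\binom{e+d-2}{n+d-2}
\end{equation}
(Corollary \ref{bound}). Results of this kind are known for rational and Du Bois singularities \cite{HW,Park,MMRS}; here the degree takes the place of those hypotheses. In particular, the multiplicity of an isolated hypersurface singularity exceeds that of its image under any birational morphism by at most $n-1$ (Corollary \ref{birational}).

In section 4 we compute the invariant for \emph{every} normal surface singularity in $\CC^3$ (Theorem \ref{noether}):
\[
\irr_Q(X)=\begin{cases}\mult_Q(X)-1&\text{if the tangent cone has a reduced component,}\\ \mult_Q(X)&\text{otherwise.}\end{cases}
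\]
Finally, section 5 deals with rational surface singularities, about which (\ref{eq:BS}) says nothing. We decide when $\irr_Q(X)=1$ by a continued fraction computed on the resolution graph (Theorem \ref{criterion}). We also prove that all pairs $1\le\irr_Q(X)\le\mult_Q(X)$ occur (Theorem \ref{pairs}). Thus no bound on the degree holds for all rational singularities.

\section{Preliminaries}

We work over $\CC$, and varieties are irreducible and reduced. By a \emph{singularity} $(X,Q)$ we mean a normal isolated singularity of dimension $n\ge2$, up to analytic isomorphism. It has algebraic representatives \cite{Art69}. We write $(R,\m)$ for the local ring at $Q$ of the representative under consideration.

\subsection{Projections and their degree}
A \emph{projection of degree $d$} of $(X,Q)$ is a dominant morphism $\pi:X\to S$ from some algebraic representative to a non-singular variety, with $[\CC(X):\CC(S)]=d$. The least such $d$ is $\irr_Q(X)$. By passing to affine neighbourhoods, taking a projective closure over $S$ and normalising, we may always assume that $S$ is affine, $X$ is normal and $\pi$ is projective.

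We will use the following form of Zariski's Main Theorem. Let $f_1,\dots,f_n$ be a system of parameters at a point $O$ of a variety $Y$, seen as a morphism from a neighbourhood of $O$ to $\CC^n$. After base change to a suitable \'etale neighbourhood $(T,o)$ of the origin, there is an open neighbourhood $U$ of $(O,o)$ which is finite over $T$ and has no other point over $o$. The degree of $U\to T$ is the multiplicity of the ideal $(f_1,\dots,f_n)$. We call $U\to T$ a \emph{finite representative} of the system of parameters.

\begin{lem}\label{minmult}
The number $\irr_Q(X)$ is the least value of $\mult_{\varphi(Q)}(Y)$, where $\varphi:X\to Y$ runs over the birational morphisms from representatives of $(X,Q)$.
\end{lem}

\begin{proof}
If $X\to Y\to S$ is the Stein factorisation of a projection of degree $d$, then every point of $Y$ has multiplicity at most $d$. Conversely, given $\varphi$, take a finite representative $U\to T$ of a minimal reduction of the maximal ideal of $\varphi(Q)$. The component of $X\times_YU$ through the point over $Q$ and $o$ represents $(X,Q)$. Its degree over $T$ is at most $\mult_{\varphi(Q)}(Y)$.
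\end{proof}

\subsection{Regular differential forms}
References for this subsection are \cite{KW,Lip84}. The canonical sheaf $\omega_V$ of an $n$-dimensional variety $V$, normal or not, is in a natural way a subsheaf of the constant sheaf of rational $n$-forms. Its sections are the \emph{regular} forms. They have the following properties.
\begin{itemize}
\item[(R1)] On the non-singular locus $\omega_V=\Omega^n_V$. A form is regular if it is so at all points of codimension one. The sheaf $\omega_V$ is compatible with \'etale base change.
\item[(R2)] Let $V'\to V$ be a finite surjective morphism of affine varieties. A form $\eta$ is regular on $V'$ if and only if $\Tr(h\eta)$ is regular on $V$ for all $h\in\OO(V')$. This identifies $\omega_{V'}$ with $\operatorname{Hom}_{\OO_V}(\OO_{V'},\omega_V)$. In particular, if the morphism is birational, regular forms on $V'$ are regular on $V$.
\item[(R3)] If $V$ is a hypersurface $F=0$ in a non-singular variety with local coordinates $x_0,\dots,x_n$, then $\omega_V$ is generated by the Poincar\'e residue of $dx_0\wedge\dots\wedge dx_n/F$.
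\end{itemize}
A proper, surjective, generically finite morphism is finite over every point of codimension one, so (R2) applies over such points. Let $V\to T$ be such a morphism, with $T$ non-singular. Let $E\subset T$ be a prime divisor, $A$ its local ring and $\theta$ a generator of $\omega_{T,E}$. For each extension $w$ of the valuation $\ord_E$ to $\CC(V)$, write $\Tr_w$ for the trace between the completed fields, so that $\Tr=\sum_w\Tr_w$. Completing (R2) and splitting it into local factors gives:
\begin{itemize}
\item[(R4)] If $z\in V$ lies over the generic point of $E$, then $\eta\in\omega_{V,z}$ if and only if
\[
\sum_{w\text{ centred at }z}\Tr_w(h\eta)\in\widehat A\,\theta\qquad\text{for all }h\in\widehat\OO_{V,z}.
\]
\end{itemize}
Applied to the normalisation of $V$, this shows that $\Tr_w(\eta)\in\widehat A\theta$ whenever $\eta$ has no pole along $w$.

\subsection{A lemma on blowing-up}
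The next statement rests on the classical bound for reduction numbers in dimension one (cf.\ \cite{Lip71}), whose proof we include.

\begin{lem}\label{onedim}
Let $z$ be a point of codimension one and multiplicity $c$ on a variety $V$. Let $V'$ be the blow-up of a non-zero ideal sheaf $\A$, and let $z'\in V'$ lie over $z$. Then $\A^{c-1}\omega_{V,z}\subset\omega_{V',z'}$.
\end{lem}

\begin{proof}
Put $(B,\n)=\OO_{V,z}$ and write $\A$ for $\A B$. For general $x\in\A$, the ring $B'=B[\A/x]$ is finite over $B$ and is the semilocal ring of $V'$ over $z$. For general $y\in\n$,
\[
\dim_{B/\n}B'/\n B'\le\length_B(B'/yB')=\length(B/yB)=c.
\]
The modules $M_j=\A^j/x^j$ increase, have union $B'$, and satisfy $M_{j+1}=M_1M_j$. Hence their images in $B'/\n B'$ increase strictly until they fill it. The image of $M_0$ has dimension one, so $M_{c-1}=B'$ by Nakayama's lemma. Thus $\A^{c-1}B'\subset B$, and (R2) gives the claim.
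\end{proof}

\section{A Brian\c con--Skoda theorem for projections of given degree}

In this section the target need not be non-singular.

\begin{thm}\label{BS}
Let $(X,Q)$ be a Cohen--Macaulay singularity of dimension $n$. Let $\pi:X\to S$ be a dominant, generically finite morphism of degree $d$ to a variety with rational singularities. Then $(\overline J)^{\,n+d-1}\subset J$ for every ideal $J\subset R$ generated by a system of parameters.
\end{thm}

As before, we take $S$ affine, $X$ normal and $\pi$ projective. Let $S'\to S$ be a resolution, and let $G\subset X\times S'$ be the closure of the graph of $X\dashrightarrow S'$. It is important that $G$ is not normalised. The proof starts with a local version of Abel's theorem.

\begin{lem}\label{abel}
Let $E\subset S'$ be a prime divisor such that $\{Q\}\times E\subset G$. Let $z$ be the generic point of $\{Q\}\times E$, and $t$ a uniformiser of $A=\OO_{S',E}$. Then
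\begin{itemize}
\item[(a)] $\length(\OO_{G,z}/t)\le d$; in particular, $z$ has multiplicity at most $d$;
\item[(b)] $\omega_{X,Q}\subset\omega_{G,z}$.
\end{itemize}
\end{lem}

\begin{proof}
The semilocal ring of $G$ over $A$ is a free $A$-module of rank $d$. This gives (a).

The ring $\OO_{G,z}$ is the localisation of a quotient of $R\otimes_\CC A$ at the maximal ideal generated by $\m$ and $t$. So $R\otimes_\CC A$ maps onto the Artinian ring $\OO_{G,z}/t$, and $R$ generates $\widehat\OO_{G,z}$ as an $\widehat A$-module. An extension of $\ord_E$ is centred at $z$ if and only if its centre on $X$ is $Q$. Write $W_Q$ for the set of these extensions. Since $\omega_{X,Q}$ is an $R$-module, (R4) reduces (b) to the following claim:
\begin{equation}\label{eq:partial}
\sum_{w\in W_Q}\Tr_w(\eta)\in\widehat A\,\theta\qquad\text{for all }\eta\in\omega_{X,Q}.
\end{equation}

Let $\rho:\widetilde X\to X$ be a projective resolution and put $\mathcal K=\rho_*\omega_{\widetilde X}\subset\omega_X$. A germ of $\mathcal K$ at a point has no pole along any divisorial valuation centred at that point. As $Q$ is isolated, there is a coherent sheaf $\mathcal F\subset\omega_X$ equal to $\omega_X$ near $Q$ and to $\mathcal K$ away from $Q$. Grauert--Riemenschneider vanishing for the generically finite morphism $\pi\rho$ \cite[Theorem 4.3.9]{Laz} gives $H^1(\widetilde X,\omega_{\widetilde X})=0$, and hence $H^1(X,\mathcal K)=0$. Therefore $H^0(X,\mathcal F)\to\omega_{X,Q}/\mathcal K_Q$ is onto. Choose $\eta'\in H^0(X,\mathcal F)$ with $\eta-\eta'\in\mathcal K_Q$. Then
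\[
\sum_{w\in W_Q}\Tr_w(\eta)=\Tr(\eta')-\sum_{w\notin W_Q}\Tr_w(\eta')+\sum_{w\in W_Q}\Tr_w(\eta-\eta').
\]
In each term of the last two sums, the form has no pole along $w$. These terms therefore lie in $\widehat A\theta$. The form $\Tr(\eta')$ is regular on $S$ by (R1) and (R2). Since $S$ has rational singularities, it is regular on $S'$. This proves (\ref{eq:partial}).
\end{proof}

\begin{prop}\label{regular}
Let $\A$ be an $\m$-primary ideal and let $X'$ be the blow-up of $X$ along $\A$. Every form in $\A^{d-1}\omega_{X,Q}$ is regular on $X'$ over a neighbourhood of $Q$.
\end{prop}

\begin{proof}
By (R1), it is enough to check this at the generic point $\xi$ of a component of the exceptional divisor. Let $v_1,\dots,v_r$ be the valuations given by the points of the normalisation of $X'$ over $\xi$. Their restrictions to $\CC(S)$ are divisorial, so we can choose $S'$ on which they are centred at prime divisors $E_1,\dots,E_r$. The centre of $v_i$ on $G$ is then the generic point $z_i$ of $\{Q\}\times E_i$.

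Let $G'$ be the blow-up of $G$ along $\A\OO_G$. The morphism $G'\to X'$ is proper and birational, hence finite over $\xi$. Each point $z'\in G'$ over $\xi$ is the centre of some $v_i$, and so it lies over $z_i$. By \ref{abel} and \ref{onedim},
\[
\A^{d-1}\omega_{X,Q}\subset\A^{d-1}\omega_{G,z_i}\subset\omega_{G',z'}.
\]
Since this holds for every $z'$ over $\xi$, (R2) gives $\A^{d-1}\omega_{X,Q}\subset\omega_{X',\xi}$.
\end{proof}

The last step follows the residue argument of \cite{LT}.

\begin{proof}[Proof of \ref{BS}]
Put $\A=\overline J$ and take a finite representative $U\to T$ of a system of parameters generating $J$. Write $P=\OO_{T,o}$, and $R'$ for the local ring of $U$ over $o$. Then $JR'=\m_oR'$, and $R'$ is free over $P$ because it is Cohen--Macaulay.

Let $U'$ be the blow-up of $U$ along $\A$, and $T'$ the blow-up of $T$ at $o$, with exceptional divisor $D$. Since $J$ is a reduction of $\A$, there is a finite morphism $U'\to T'$, and $\A\OO_{U'}$ is the pull-back of $\OO_{T'}(-D)$. By \ref{regular} and \'etale base change, the forms in $\A^{d-1}\omega_{R'}$ are regular on $U'$.

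Let $b\in\A^{n+d-1}$ and $\eta\in\omega_{R'}$. By the above, $\Tr(b\eta)$ is a section of $\omega_{T'}(-nD)$. A generator of $\omega_P$ vanishes along $D$ to order exactly $n-1$, so $\Tr(b\eta)\in\m_o\omega_P$. By (R2), this says that every $P$-linear map $R'\to P$ sends $b$ into $\m_o$. As $R'$ is free, $b\in JR'\cap R=J$.
\end{proof}

\begin{rem}
One cannot replace $(\overline J)^{N}$ by $\overline{J^N}$ with $N$ depending only on $n$ and $d$. On the double point $z^2=x^{2k}+y^{2k}$, with $J=(x,y)$, we have $z\in\overline{J^k}\setminus J$.
\end{rem}

\subsection{Bounds for the multiplicity}
The passage from \ref{BS} to a multiplicity bound is the one used in \cite{HW}.

\begin{cor}\label{bound}
Under the hypotheses of \ref{BS}, inequality (\ref{eq:mult}) holds. If $(X,Q)$ is a complete intersection in $\CC^{n+c}$, with equations of orders $a_1,\dots,a_c\ge2$, then
\[
d\ge\sum_{i=1}^c(a_i-1)-n+2.
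\]
In particular, $d\ge\mult_Q(X)-n+1$ for a hypersurface.
\end{cor}

\begin{proof}
Let $J$ be a minimal reduction of $\m$. Then $R/J$ has length $\mult_Q(X)$ and embedding dimension $e-n$. By \ref{BS}, it is spanned by the monomials of degree at most $n+d-2$ in $e-n$ variables. Counting them gives (\ref{eq:mult}).

For a complete intersection, $R/J=\CC[[y_1,\dots,y_c]]/(F_1,\dots,F_c)$, where $F_i=\sum_jh_{ij}y_j$ and $\ord h_{ij}\ge a_i-1$. The determinant of $(h_{ij})$ generates the socle, so it is non-zero in $R/J$. Hence $\sum(a_i-1)\le n+d-2$.
\end{proof}

Together with \ref{minmult}, this gives the following.

\begin{cor}\label{birational}
Let $\varphi:X\to Y$ be a birational morphism of varieties of dimension $n\ge2$, and let $Q\in X$ be an isolated Cohen--Macaulay singularity. Then (\ref{eq:mult}) holds with $d=\mult_{\varphi(Q)}(Y)$. If $Q$ is a hypersurface singularity, then
\[
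\mult_Q(X)\le\mult_{\varphi(Q)}(Y)+n-1.
\]
\end{cor}

\begin{example}
The singularity has to be isolated. If $f,g\in\CC[x,y,z]$ are general forms of degree $m$, the normal hypersurface $f+ug=0$ in $\CC^4$ has multiplicity $m$ at the origin and projects birationally to $\CC^3$.
\end{example}

\section{Noether's theorem for surface singularities in three-space}

Let $F=F_m+F_{m+1}+\cdots$ be the expansion into forms of an equation of a surface in $(\CC^3,0)$. Its tangent cone \emph{has a reduced component} if some irreducible factor of $F_m$ appears with exponent one.

\begin{thm}\label{noether}
Let $(X,Q)$ be a normal surface singularity in $\CC^3$ of multiplicity $m\ge2$. Then $\irr_Q(X)=m-1$ if its tangent cone has a reduced component, and $\irr_Q(X)=m$ otherwise.
\end{thm}

By \ref{minmult} and \ref{bound}, $\irr_Q(X)$ is $m-1$ or $m$. To tell the two cases apart, we apply the method of section 3 along a chain of infinitely near points.

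Let $\pi:X\to S$ be a projection of degree $d$, and let $f,g$ be local parameters at $o=\pi(Q)$. Near $Q$, embed $X$ in a non-singular threefold $V$, and let $\eta_0$ generate $\omega_{X,Q}$. We may assume that \emph{the ideal $(f,g)R$ is not principal}. Indeed, if for instance $g$ divides $f$ in $R$, then near $Q$ the morphism $\pi$ lifts to the blow-up of $o$, with the same degree. This divides the non-zero element $df\wedge dg/\eta_0$ of $R$ by $g\in\m$, and the quotient is again in $R$. So it can happen only finitely many times.

Choose liftings $f_0,g_0\in\OO_{V,Q}$ of $f,g$, and let $\mu_0$ be the smaller of their orders.

\begin{lem}\label{chain}
We have $d\ge m+\mu_0-2$.
\end{lem}

\begin{proof}
Let $S'$ be the blow-up of $o$, with exceptional curve $E$. The map $X\dashrightarrow S'$ is not defined at $Q$. As $X$ is normal, its graph contains $\{Q\}\times E$. Fix a divisorial valuation $v$ centred at the generic point of this curve. The residue of $f/g$ at $v$ is transcendental over $\CC$.

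Put $V_0=V$, $X_0=X$ and $Q_0=Q$. As long as the centre of $v$ on $X_i$ is a closed point $Q_i$, let $V_{i+1}$ be the blow-up of $V_i$ at $Q_i$, and let $X_{i+1}$ be the strict transform of $X_i$. Let $B_i$ be the local ring, at the centre of $v$, of the graph of $X_i\dashrightarrow S'$. It has dimension one. When $Q_i$ is defined, the maximal ideal of $B_i$ is generated by $\m_{Q_i}$, because the uniformiser $g$ of $E$ lies in $\m_{Q_i}$. Moreover, $B_{i+1}$ is a local ring of the blow-up of this maximal ideal.

For each $Q_i$, choose a general element $x_i$ of the maximal ideal of $\OO_{V_i,Q_i}$. Write $m_i$ for the multiplicity of $X_i$ at $Q_i$, and $c_i$ for the multiplicity of $B_i$. Define inductively
\[
\mu_i=\min\{\ord_{Q_i}f_i,\ord_{Q_i}g_i\},\qquad f_{i+1}=f_i/x_i^{\mu_i},\qquad g_{i+1}=g_i/x_i^{\mu_i}.
\]
We have $\mu_i\ge1$, for otherwise $f/g$ or $g/f$ would be regular at $Q_i$ and would have constant residue. Computing lengths in the finite birational extension $B_i[\m_{Q_i}/x_i]$ of $B_i$, we get
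\[
\length(B_i/g_i)\ge\mu_ic_i+\length(B_{i+1}/g_{i+1}).
\]
By (a) of \ref{abel}, $\length(B_0/g_0)\le d$. So the sequence of points has a last term $Q_k$, and
\begin{equation}\label{eq:noether}
\sum_{i=0}^k\mu_ic_i\le d.
\end{equation}

By (R3), the form $\eta_{i+1}=x_i^{m_i-2}\eta_i$ generates $\omega_{X_{i+1}}$ at the centre of $v$. The centre of $v$ on $X_{k+1}$ has codimension one, so the graph is finite over it, and (R2) gives $\omega_{B_{k+1}}\subset B_{k+1}\eta_{k+1}$. On the other hand, $\eta_0\in\omega_{B_0}$ by (b) of \ref{abel}. Applying \ref{onedim} at each step,
\[
\Big(\prod_{i=0}^kx_i^{c_i-1}\Big)\eta_0\in\omega_{B_{k+1}}\subset B_{k+1}\Big(\prod_{i=0}^kx_i^{m_i-2}\Big)\eta_0.
\]
Hence $\sum(m_i-1)v(x_i)\le\sum c_iv(x_i)$. Now $0<v(x_i)\le v(x_0)$, since $v(x_i)$ is the least value of $v$ on $\m_{Q_i}\supset\m$. It follows that $m-1\le\sum c_i$. By (\ref{eq:noether}), $\sum c_i\le d-(\mu_0-1)$, and the claim follows.
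\end{proof}

\begin{proof}[Proof of \ref{noether}]
Assume first that there is a projection of degree $d=m-1$, and keep the notation above. By \ref{chain}, $\mu_0=1$. Replace $f$ by a general linear combination of $f$ and $g$. Then $\Sigma=\{f_0=0\}$ is a non-singular surface germ. On $X$, near $Q$, we have $\dv f=C+L$, where $L$ is the greatest common divisor of $\dv f$ and $\dv g$, and $C$ has no component in common with $\dv g$. Also $C\ne0$, since $f$ does not divide $g$.

The components of $C$ dominate the non-singular curve $f=0$ of $S$, on which $g$ is a local parameter. Their degrees over it, counted with their multiplicities in $C$, add up to at most $d$. Therefore the intersection multiplicity $[C,\dv g]_Q$ is at most $d$.

If $F$ is an equation of $X$ in $V$, then $F|_\Sigma=bc$, where $b$ and $c$ are equations of $C$ and $L$ on $\Sigma$. At the generic point of each component of $L$ we have $g_0\in(F,f_0)$, so $c$ divides $g_0|_\Sigma$. If $c$ were a unit, we would get $d\ge[b,g_0]_\Sigma\ge\ord b\ge m$. So $c$ is not a unit, and
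\[
m-1\ge[b,g_0]_\Sigma\ge[b,c]_\Sigma\ge\ord b\cdot\ord c\ge\ord b+\ord c-1\ge m-1.
\]
Equality holds throughout. Thus $F|_\Sigma$ has order $m$, the initial forms of $b$ and $c$ are coprime, and one of them is linear. So the restriction of $F_m$ to the tangent plane of $\Sigma$ has a simple linear factor, and the tangent cone has a reduced component.

Conversely, assume that there is a reduced component. Then the projective curve $F_m=0$ has a non-singular point. In suitable linear coordinates, $F_m$ is $xz^{m-1}$ plus terms of lower degree in $z$. The form $H=z\,\partial F_m/\partial x$ is then monic of degree $m$ in $z$.

Let $j>m$, and suppose that $F_m,\dots,F_{j-1}$ have degree at most $m-1$ in $z$. Divide $F_j=hH+r$, where $h$ is a form of degree $j-m$ and $\deg_zr\le m-1$. The change of coordinates $x\mapsto x-zh$ preserves $F_m,\dots,F_{j-1}$ and replaces $F_j$ by $r$. Isolated singularities are finitely determined, so after finitely many such steps we may drop the remaining terms. Hence $(X,Q)$ is defined by a polynomial of degree $m-1$ in $z$. The surface is not a cylinder in the direction of $z$, because its singularity is isolated. So $(x,y)$ defines a projection of degree at most $m-1$.
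\end{proof}

\begin{example}
For $x^p+y^q+z^r=0$ with $2\le p\le q\le r$, the least degree of a projection is $p-1$ if $p=q$, and $p$ otherwise.
\end{example}

\begin{rem}
Under a projection of degree $d$, each exceptional curve over $Q$ maps with degree at most $d$ onto an exceptional curve over a non-singular point. So its gonality is at most $d$. For the cone over a smooth plane curve, the lower bound in \ref{noether} thus follows from Noether's theorem. This argument gives nothing when all exceptional curves are rational, as in the example with $p,q,r$ pairwise coprime.
\end{rem}

\section{Projections of rational surface singularities}

\subsection{A numerical criterion for degree one}
A \emph{non-singular graph} is the weighted dual graph of a sequence of point blow-ups over a non-singular point. Spivakovsky proved that a singularity is sandwiched if and only if the graph of its minimal good resolution is a subgraph of a non-singular graph (\cite{Spi}; see also \cite[\S7]{FFR}). This asks for the existence of a larger graph, and the characterisations in \cite{BP} ask for a lattice embedding or an open book. We replace the search by a computation.

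Let $\Gamma$ be a tree of rational curves $E_v$, and put $b_v=-E_v^2$. Choose a root. The \emph{children} of a vertex are its neighbours farther from the root. Put $a(v)=b_v$ if $v$ has no children. Otherwise put
\begin{equation}\label{eq:rec}
a(v)=b_v-\min_{u}\Big(\frac1{a(u)}+\sum_{u'\ne u}\Big\lceil\frac1{a(u')}\Big\rceil\Big),
\end{equation}
where $u,u'$ run over the children of $v$, provided all their values are defined and positive. We call the root \emph{admissible} if every $a(v)$ is defined and positive. Without the rounding, this is the usual test for negative definiteness \cite{EN}.

\begin{thm}\label{criterion}
A normal surface singularity has $\irr_Q(X)=1$ if and only if the graph of its minimal good resolution is a tree of rational curves with an admissible root.
\end{thm}

\begin{proof}
We first show that the first exceptional curve of a non-singular graph is an admissible root, by induction on the number of blow-ups. This is clear after one blow-up. Blowing up a free point of $E_v$ raises $b_v$ by one and adds a child with value $1$, so no old value changes. Now blow up $E_v\cap E_u$, where $u$ is a child of $v$ with value $a$. The value of $u$ becomes $a+1$. The new vertex $w$ has $a(w)=1-1/(a+1)>0$, that is, $1/a(w)=1+1/a$. Since $b_v$ also increases by one, $a(v)$ does not change. This completes the induction.

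The right-hand side of (\ref{eq:rec}) does not decrease when a child is deleted or the value of a child is raised. So in any connected subgraph of a non-singular graph, the vertex nearest to the first exceptional curve is an admissible root. This proves the ``only if'' part.

For the converse, by Spivakovsky's theorem it suffices to prove the following.

\smallskip
\noindent\textsc{Claim.} \emph{Let $r$ be an admissible root of $\Gamma$, and let $p$ be a point of a smooth complete curve $E_0$ on a smooth surface. There is a sequence of blow-ups over $p$ whose graph contains $\Gamma$, after which $E_0$ meets $E_r$ and $E_0^2$ has dropped by at most $\lceil1/a(r)\rceil$.}
\smallskip

We begin with chains. Let $c_0,\dots,c_k$ be integers, with $k\ge1$. Assume that the numbers $a_k=c_k$ and $a_i=c_i-1/a_{i+1}$, for $1\le i<k$, are positive, and that $c_0\ge1/a_1$. Then all $c_i\ge1$. We show that some $k$ blow-ups over $p$ produce a chain $E_0,E_1,\dots,E_k$ in which $-E_i^2\le c_i$ for $i\ge1$ and $E_0^2$ has dropped by at most $c_0$.

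If $c_i\ge2$ for $1\le i<k$, blow up $p$ and then, $k-1$ times, a general point of the last curve. Otherwise $c_i=1$ for some $1\le i<k$. Delete $c_i$ and lower both its neighbours by one. This replaces $a_{i+1}$ by $a_{i+1}-1$, which is positive because $a_i>0$. Since $1/(a_{i+1}-1)=1/a_i-1$, the shorter sequence satisfies the same hypotheses. Apply induction to it, and blow up the point $E_{i-1}\cap E_{i+1}$.

Now we prove the Claim by induction on the number of vertices. Let $v_1=r,v_2,\dots,v_k$ be a path ending at a vertex without children, where $v_{i+1}$ is a child of $v_i$ attaining the minimum in (\ref{eq:rec}). Put $c_0=\lceil1/a(r)\rceil$ and $c_i=b_{v_i}-\sum\lceil1/a(u')\rceil$, the sum being over the children $u'$ of $v_i$ off the path. Then $a_i=a(v_i)$, and we construct the chain as above. For each such $u'$, apply the induction hypothesis to the subtree rooted at $u'$ and a new general point of $E_i$. After this, $-E_i^2\le b_{v_i}$. Blowing up more general points of $E_i$ gives equality.
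\end{proof}

\begin{example}
Consider a star-shaped graph with central weight $b$ and $k\ge3$ arms, whose continued fractions are $1/r_i>1$. By \ref{criterion}, it is sandwiched if and only if $b\ge k$, or $b=k-1$ and $r_i+r_j<1$ for some $i\ne j$. The same inequalities appear in Issa's classification of quasi-alternating Montesinos links \cite{Issa}. For an arbitrary tree with $N$ vertices, trying all roots takes $O(N^2)$ arithmetic operations.
\end{example}

\subsection{Rational singularities with prescribed least degree}
To finish, we show that among rational singularities the inequality $\irr_Q(X)\le\mult_Q(X)$ is the only relation between the two invariants.

\begin{thm}\label{pairs}
Let $m\ge2$ and $1\le q\le m$. There is a rational surface singularity with $\mult_Q(X)=m$ and $\irr_Q(X)=q$.
\end{thm}

\begin{proof}
For $q=1$, take the cone over the rational normal curve of degree $m$. Let $q\ge2$, and put $k=m-q$ and $N=q^2$. Consider the graph with a central $(-2)$-curve $E$ and three arms, meeting $E$ at points $P_1,P_2,P_3$, whose weights read outwards are
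\[
(q),\qquad(\underbrace{2,\dots,2}_{q-1}),\qquad(\underbrace{2,\dots,2}_{N-1},\,2+k).
\]

\noindent\textsc{Step 1.} \emph{Construction and upper bound.} The chain $(q,1,2,\dots,2)$, with $q-1$ entries equal to $2$, is a fibre of a ruled surface. Blow up a general point of its $(-1)$-curve, then $N$ times a general point of the last curve, and finally $k$ general points of the $N$-th new curve. Our graph is now a proper connected part of a fibre. So it is negative definite, and $H^1(\OO_Z)=0$ for every effective cycle $Z$ supported on it. By \cite{Art62}, it contracts to a rational singularity $(X,Q)$ of a projective surface.

Take the cycle with coefficient $q$ on $E$ and coefficients
\[
(1),\qquad(q-1,\dots,1),\qquad(q,\dots,q,q-1,\dots,1)
\]
on the arms. It meets every component non-positively. Hence the fundamental cycle $Z$ has coefficient one at the ends of the arms. By \cite{Art66}, $\mult_Q(X)=-Z^2=2+K\cdot Z=q+k=m$.

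Undoing the last $k$ blow-ups maps $(X,Q)$ birationally to the singularity with $k=0$, which has multiplicity $q$. So $\irr_Q(X)\le q$ by \ref{minmult}.

\smallskip
\noindent\textsc{Step 2.} \emph{A congruence.} Suppose that $\pi:X\to S$ is a projection of degree $d<q$. Blow up the successive centres on $S$ of the valuation $\ord_E$, until the centre is a curve $E'\cong\mathbb P^1$ on a surface $S'$. This curve meets at most two other exceptional curves. Let $e$ be the ramification index of $E$ over $E'$, and let $f$ be the degree of the induced map $\phi:E\to E'$. Then $ef\le d<q$.

For a rational function $h$ of order $\nu\ne0$ along $E$ on the minimal resolution, put
\[
D_h=\tfrac1\nu(\dv h-\nu E)|_E.
\]
This is a $\mathbb Q$-divisor of degree $2$. For $h\in\CC(S)$, define $D'_h$ on $E'$ in the same way. Let $t$ be a uniformiser of $E'$, and let $\nu'$ be the order of $h$ along $E'$. Restricting $h/t^{\nu'}$ to $E$ and to $E'$ shows that $e(D_h-D_t)=\phi^*(D'_h-D'_t)$. Both $eD_t$ and $D'_t$ are integral, so
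\begin{equation}\label{eq:cong}
eD_h-\phi^*D'_h\quad\text{is an integral divisor.}
\end{equation}

Now let $h$ be a general element of the simple complete ideal associated with $E'$ \cite[Chapter 8]{Cas}. Its strict transform meets $E'$ at a single point $s$, which is general. So $D'_h$ is supported at $s$ and at most two other points. The orders of $h$ along a chain of $(-2)$-curves and its neighbours form a concave sequence of non-negative numbers. The order of $h$ along the $(-q)$-curve is at least $1/q$ times its order along $E$. It follows that
\[
eD_h=\frac eqP_1+\Big(e-\frac eq\Big)P_2+(e-\varepsilon)P_3+\Theta,\qquad\varepsilon=\frac eN,
\]
where $\Theta$ is effective of degree $\varepsilon$. Note that $f\varepsilon<1/q$. As $s$ is general, $\Theta$ is positive at the points over $s$, and these are different from the $P_i$. Hence $\Theta(P_3)<\varepsilon$.

Write $\gamma(P)$ for the coefficient of $eD_h$ at $P$, and $n_P$ for the ramification index of $\phi$ at $P$. By (\ref{eq:cong}),
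\begin{equation}\label{eq:fibre}
n_{P'}\gamma(P)-n_P\gamma(P')\in\ZZ\qquad\text{whenever }\phi(P)=\phi(P').
\end{equation}

\smallskip
\noindent\textsc{Step 3.} \emph{The contradiction.} Modulo $\ZZ$, the number $\gamma(P)$ is within $\varepsilon$ of $e/q$ if $P=P_1$, of $-e/q$ if $P=P_2$, and of $0$ otherwise.

Suppose that $P\in\{P_1,P_2\}$ shares its fibre with another point $P'$. Put $j=n_P+n_{P'}$ if $P'\in\{P_1,P_2\}$, and $j=n_{P'}$ otherwise. By (\ref{eq:fibre}), $je/q$ is within $f\varepsilon<1/q$ of an integer, so it is an integer. This is impossible, since $0<je\le ef<q$. Therefore $\phi$ is totally ramified at $P_1$ and $P_2$. By the Hurwitz formula, it is unramified elsewhere.

If $f\ge2$, take $P'\ne P_3$ in the fibre of $P_3$. By (\ref{eq:fibre}), $\Theta(P')+\varepsilon-\Theta(P_3)$ is an integer. But it is positive and at most $2\varepsilon<1$.

If $f=1$, note that none of $\gamma(P_1),\gamma(P_2),\gamma(P_3)$ is an integer. By (\ref{eq:cong}), the support of $D'_h$ contains three points other than $s$, which is again impossible. Hence $\irr_Q(X)=q$.
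\end{proof}

\begin{rem}
Taking $q=m$ gives rational singularities of every multiplicity for which no projection has lower degree than a generic linear one. We do not have a formula for $\irr_Q(X)$ valid for all rational singularities. Nor do we know whether the bound $\mult_Q(X)-n+1$ of \ref{bound} is sharp for non-singular targets when $n\ge3$.
\end{rem}

\end{document}
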